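\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}

\begin{document}

\title[Monge--Amp\`ere flows with measurable densities]{Complex Monge--Amp\`ere flows with measurable time-dependent densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Cauchy problem for degenerate complex Monge--Amp\`ere flows of K\"ahler--Ricci type when the density is only measurable in time and space. If the density lies in $L^p$ for some $p>1$ and has an integrable negative power, then every bounded initial potential generates a unique strong solution. The solution is bounded. For positive times it is H\"older continuous in time and continuous on the ample locus. Its time derivative belongs to every $L^q$ with $q<\infty$. An example shows that this derivative may be unbounded even when the density lies between two positive constants.
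\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $n$ with a smooth volume form $dV$. Fix $0<T<\infty$ and set $X_T=(0,T)\times X$. Let $\theta$ be a smooth closed semipositive $(1,1)$-form with $\int_X\theta^n>0$, and let $(\omega_t)_{0\le t\le T}$ be a $C^2$ family of smooth closed $(1,1)$-forms with
\begin{equation}\label{forms}
\theta\le\omega_t,\qquad 0\le\dot\omega_t\le A\omega_t,\qquad \ddot\omega_t\le A\omega_t .
\end{equation}
Let $\mu=g\,dV$, where $g\in L^p(dV)$, $p>1$, and $g>0$ almost everywhere. Given a bounded $\omega_0$-plurisubharmonic ($\omega_0$-psh) function $\f_0$, we study the problem
\begin{equation}\label{flow}
\begin{cases}
(\omega_t+dd^c\f_t)^n=e^{\dot\f_t+F(t,x,\f_t)}\mu&\text{in }X_T,\\
\f(0,\cdot)=\f_0&\text{on }X.
\end{cases}
\end{equation}
The Borel function $F:X_T\times\mathbb R\to\mathbb R$ satisfies, for some $L\ge0$ and $0<\alpha\le1$,
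\begin{equation}\label{data}
\begin{gathered}
|F(t,x,z)-F(t,x,z')|\le L|z-z'|,\\
\Lambda:=\int_{X_T}\big(e^{pF(t,x,0)}+e^{-\alpha F(t,x,0)}\big)\,d\mu\,dt<\infty .
\end{gathered}
\end{equation}
No regularity in $(t,x)$ is assumed. Integrals and Lebesgue spaces on $X_T$ always refer to $d\mu\,dt$.

Consider a bounded Borel function $\f$ on $[0,T)\times X$ with $\omega_t$-psh slices $\f_t$. Extend it by $\f_0$ to $t<0$, and write $D_\tau\f_t=(\f_t-\f_{t-\tau})/\tau$. We call $\f$ a \emph{strong solution} of \eqref{flow} if the following hold.
\begin{itemize}
\item[(a)] There is $\dot\f\in L^1(X_T)$ with $\f_t=\f_0+\int_0^t\dot\f_s\,ds$ in $L^1(\mu)$ for every $t\in[0,T)$.
\item[(b)] For almost every $t$, $(\omega_t+dd^c\f_t)^n=m_t\mu$, where $m=e^{\dot\f+F(t,x,\f)}$.
\item[(c)] $\dot\f\,m\in L^1(X_T)$, and $\int_{X_T}|D_\tau\f-\dot\f|\,m\to0$ as $\tau\downarrow0$.
\end{itemize}
Condition (c) says that the time derivative also exists in $L^1$ of the evolving volume form.

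In the elliptic theory, an $L^p$ density is enough. Ko\l odziej \cite{K98} proved that the complex Monge--Amp\`ere equation then has a continuous solution, and bounded solutions in semipositive big classes were constructed in \cite{EGZ09,BEGZ}. Equation \eqref{flow} is the potential form of the K\"ahler--Ricci flow. It was solved for smooth data by Cao \cite{Cao} and on mildly singular varieties by Song and Tian \cite{ST}. Eyssidieux, Guedj and Zeriahi \cite{EGZ16} developed a viscosity theory, which requires continuous densities. Guedj, Lu and Zeriahi \cite{GLZ} reached $L^p$ densities by a parabolic pluripotential theory, later extended to Hermitian manifolds \cite{Dang} and to singular measures \cite{Kang}. In this theory the rough factor $\mu$ is independent of time, while $F$ is continuous, and is Lipschitz and semiconvex in time. These assumptions make the solution locally Lipschitz and semiconcave in time, and both existence and uniqueness rest on those two properties.

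For rough densities that move in time, a priori estimates are known. Chen and Cheng \cite{CC} obtained $L^\infty$ and H\"older bounds for smooth solutions of a different equation, $(-\dot\f)(\omega+dd^c\f)^n=e^F\omega^n$. Zhao \cite{Zhao} proved an $L^\infty$ bound for smooth solutions of the K\"ahler--Ricci type equation; see also the parabolic maximum principle of Liu \cite{Liu}. Such bounds do not control $\dot\f$, so they do not allow passage to the limit in $e^{\dot\f}$. To our knowledge, existence and uniqueness for \eqref{flow} with measurable time dependence have remained open, even for bounded $F$.

We settle this question under \eqref{data}. The proof has three ingredients. The first is a maximum principle of Krylov--Tso type \cite{Kry,Tso} for paths that are only Sobolev in time. It is proved with psh envelopes, as are the elliptic estimates of Guedj and Lu \cite{GL}. The second is a H\"older estimate in time, obtained by comparing the solution with a time-dilated copy of itself. The dilation argument goes back to B\'enilan and Crandall \cite{BC} and is also used in \cite{GLZ}. Li and Zhao \cite{LZ} apply it on short time intervals to $p$-Laplace equations with rough sources, and estimate level sets through elliptic problems adapted to the level; we use both devices. The third ingredient is a tail estimate for $\dot\f$, in which the elliptic problem at each level is a Monge--Amp\`ere obstacle problem. Obstacle problems and Lewy--Stampacchia inequalities were used at each level, for linear operators, by Ouyang, Spector and Stockdale \cite{OSS}.

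Below, $C$ and $c$ denote positive constants that depend only on $X$, $\theta$, $(\omega_t)$, $\mu$, $T$, $p$, $\alpha$, $L$, and upper bounds for $\Lambda$ and $\|\f_0\|_\infty$. We write $\Amp(\theta)$ for the ample locus of $\theta$. It is Zariski open, and equals $X$ when $\theta$ is K\"ahler.

\begin{theorem}\label{main}
Assume \eqref{forms} and \eqref{data}. For every bounded $\omega_0$-psh function $\f_0$, problem \eqref{flow} has exactly one strong solution $\f$. It is continuous on $(0,T)\times\Amp(\theta)$ and satisfies
\begin{equation}\label{mainest}
\|\f\|_\infty+\int_{X_T}\exp\big(c|\dot\f|^{1/2}\big)\le C .
\end{equation}
If $F(\cdot,\cdot,0)$ is bounded, then also $\int_{X_T}e^{c|\dot\f|}\le C$, where the constants now depend on that bound as well.
\end{theorem}

\begin{remark}
The monotonicity in \eqref{forms} is only a normalization. Suppose that $-A\omega_t\le\dot\omega_t\le A\omega_t$, as in \cite{GLZ}. Pass to the time $(e^{At}-1)/A$, the forms $e^{At}\omega_t$ and the unknown $e^{At}\f_t$. Then \eqref{forms} holds with a larger constant, and $F$ becomes $F(t,x,e^{-At}z)+nAt-Ae^{-At}z$, which still satisfies \eqref{data}.
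\end{remark}

\begin{remark}
The singularities of the density may change with time. For instance, let $\sum_j\{s_j=0\}$ be a simple normal crossing divisor, take $\mu=dV$, and put
\[
F=\sum_j(\beta_j(t)-1)\log|s_j|^2 ,
\]
where $\beta_j:(0,T)\to[\beta_0,\beta_0^{-1}]$ are measurable and $\beta_0>0$. Then \eqref{data} holds for $p$ close to $1$ and $\alpha$ small. This is the potential equation of a twisted conical flow whose angles $2\pi\beta_j(t)$ vary measurably.
\end{remark}

\begin{remark}
Some integrability of $F_-$ is necessary, since adding a function $k(t)$ to an $F$ that is independent of $z$ subtracts $\int_0^tk$ from the solution. We do not know whether $e^{-\alpha F}\in L^1$ can be weakened to $F\in L^1$, or whether (c) follows from (a) and (b).
\end{remark}

Compactness of approximate solutions comes from the following estimate, which holds uniformly on $X$.

\begin{theorem}\label{holder}
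There is $\gamma=\gamma(n,p,\alpha)\in(0,1)$ such that the solution in Theorem \ref{main} satisfies
\begin{equation}\label{holderest}
-C(t-s)^\gamma\le\f_t-\f_s\le C\Big(\frac{t-s}{t}\Big)^\gamma\quad\text{on }X,\qquad0\le s<t<T.
\end{equation}
\end{theorem}

Uniqueness comes from a comparison principle that requires neither Lipschitz continuity nor semiconcavity in time.

\begin{theorem}\label{comparison}
Let $F\le F'$ be independent of $z$ and satisfy \eqref{data}. Let $\f$ be a strong solution for $F$. Let $\psi$ be bounded, have $\omega_t$-psh slices, and satisfy \textup{(a)} and \textup{(b)} for $F'$. If $\psi_0\le\f_0$, then $\psi\le\f$.
\end{theorem}

Finally, the class of locally Lipschitz potentials is too small for this problem.

\begin{prop}\label{example}
On a flat torus of any dimension, with $\omega_t=\omega$, $\mu=\omega^n$ and $T=2$, there are a bounded function $F(t,x)$ and a strictly $\omega$-psh function $\f_0\in C^2$ with the following property. The strong solution is not Lipschitz in time near $t=1$, and $e^{3|\dot\f|}$ is not integrable on any time interval around $t=1$.
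\end{prop}

Section \ref{S2} collects the pluripotential tools. Section \ref{S3} contains the maximum principle and the H\"older estimate, and Section \ref{S4} the integrability of $\dot\f$. The three theorems are proved in Section \ref{S5}, and the example is constructed in Section \ref{S6}.

\section{Preliminary}\label{S2}

After rescaling $t$, $\f$ and the forms by a common factor, and moving a constant from $\mu$ to $F$, we may assume $\int_X\theta^n=\mu(X)=1$. We write $\omega_u=\omega+dd^cu$ and $\MA_t(u)=(\omega_t+dd^cu)^n$. By \eqref{forms},
\[
\omega_s\le\omega_t\le e^{A(t-s)}\omega_s\qquad(s\le t).
\]
Hence, for bounded $\omega_s$-psh $u$, the measure $\MA_t(u)-\MA_s(u)$ is positive and has mass at most $C(t-s)$.

We use the following standard facts; see \cite{GZ} for those without another reference. In (P1)--(P4) and (P6) all potentials are bounded, and $\omega$, $\omega'$ are closed semipositive forms.

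\smallskip\noindent
(P1) The energy $E_\omega(u,v)=\frac1{n+1}\sum_{j=0}^n\int_X(u-v)\,\omega_u^j\wedge\omega_v^{n-j}$ satisfies $E_\omega(u,v)+E_\omega(v,w)=E_\omega(u,w)$. The integrals in the sum decrease with $j$, so
\begin{equation}\label{concave}
\int_X(u-v)\omega_u^n\le E_\omega(u,v)\le\frac1{n+1}\int_X(u-v)(\omega_u^n+n\omega_v^n)\le\int_X(u-v)\omega_v^n .
\end{equation}
We abbreviate $E_t=E_{\omega_t}$.

\smallskip\noindent
(P2) One has $\omega_{\max(u,v)}^n\ge\one_{\{u\ge v\}}\omega_u^n+\one_{\{u<v\}}\omega_v^n$. In particular, if $u\le v$, then $\omega_u^n\le\omega_v^n$ on $\{u=v\}$.

\smallskip\noindent
(P3) If $\omega_u^n\ge f\mu$ and $(\omega'_v)^n\ge f'\mu$, then $(\omega_u+\omega'_v)^n\ge(f^{1/n}+f'^{1/n})^n\mu$; see \cite{Dinew}.

\smallskip\noindent
(P4) Let $h$ be bounded and quasi-continuous, and let $P(h)$ be the upper regularization of the supremum of all $\theta$-psh functions below $h$. Then $P(h)\le h$ outside a pluripolar set, and $\theta_{P(h)}^n$ is carried by $\{P(h)=h\}$; see \cite{DDL}. Differences of bounded quasi-psh functions, and their minima, are quasi-continuous.

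\smallskip\noindent
(P5) For each $q>1$ there is $C_q$ such that, if $f\ge0$ and $\|f\|_{L^q(\mu)}\le1$, then some $\theta$-psh function $u$ satisfies $-C_q\le u\le0$ and $\theta_u^n\ge f\mu$. This is the uniform estimate of \cite{K98,EGZ09,BEGZ} for the density $(f+1-\int f\,d\mu)g$, which H\"older's inequality bounds in $L^s(dV)$ for some $s>1$. We fix a bounded $\theta$-psh function $\rho\le0$ with $\theta_\rho^n=\mu$.

\smallskip\noindent
(P6) Let $\omega_v^n\ge a\mu$ with $a>0$, and let $B$ be a small coordinate ball on whose closure $\omega=dd^c\phi$. Solving the Dirichlet problem in $B$ \cite{K98} gives an $\omega$-psh function $\tilde v\ge v$, equal to $v$ outside $B$, such that
\[
\omega_{\tilde v}^n\ge a\mu\ \text{ on }X,\qquad \omega_{\tilde v}^n=a\mu\ \text{ in }B,\qquad \sup_B\tilde v\le\sup_{\overline B}v+\operatorname{osc}_B\phi .
\]

\smallskip\noindent
(P7) Every $\omega_T$-psh function satisfies $\sup_Xu\le\int_Xu\,d\mu+C$, and uniformly bounded families of such functions are relatively compact in $L^1(\mu)$. An inequality between two quasi-psh functions that holds $\mu$-almost everywhere holds everywhere.

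\smallskip
Let $F=F(t,x)$ be bounded. A \emph{regular solution} is a function $\f$ with $\omega_t$-psh slices and the following properties:
\begin{itemize}
\item it is bounded on $[0,T']\times X$ for each $T'<T$, and continuous on $(0,T)\times\Amp(\theta)$;
\item it is locally Lipschitz in $t\in(0,T)$, uniformly in $x$, and satisfies (b);
\item as $t\downarrow0$, one has $\f_t\to\f_0$ in $L^1$ and $\sup_X(\f_0-\f_t)_+\to0$.
\end{itemize}

\begin{theorem}[\cite{GLZ}, Theorem A and the comment following it]\label{GLZ}
If $F(t,x)$ is smooth on $[0,T]\times X$, then \eqref{flow} has a regular solution.
\end{theorem}

We need a chain rule for the energy.

\begin{lemma}\label{chain}
Let $u_t,v_t$ be bounded $\omega_t$-psh functions that are Lipschitz in $t$ on a compact interval, uniformly in $x$. Suppose that each of the two paths either is constant, or has Monge--Amp\`ere measure absolutely continuous with respect to $\mu$ for almost every $t$. Then $t\mapsto E_t(u_t,v_t)$ is Lipschitz, and for almost every $t$,
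\[
\frac d{dt}E_t(u_t,v_t)=\int_X\dot u_t\MA_t(u_t)-\int_X\dot v_t\MA_t(v_t)+\int_X(u_t-v_t)\,\sigma_t ,
\]
where $\sigma_t$ is a positive measure of mass at most $C$.
\end{lemma}

\begin{proof}
For fixed $u$ and $v$, differentiation of the definition gives
\[
\partial_tE_t(u,v)=R_t(u,v):=\int_X(u-v)\,\dot\omega_t\wedge\sum_{j=0}^{n-1}(\omega_t+dd^cu)^j\wedge(\omega_t+dd^cv)^{n-1-j}.
\]
The measure here is positive and has bounded mass. Moreover, $R_t$ inherits the cocycle identity, and it is Lipschitz in $t$, uniformly for bounded $u,v$. It therefore suffices to treat $e(t)=E_t(u_t,0)$. For $s<t$,
\[
e(t)-e(s)=E_t(u_t,u_s)+\int_s^tR_r(u_s,0)\,dr ,
\]
so $e$ is Lipschitz. By \eqref{concave},
\[
\int_X(u_t-u_s)\MA_t(u_t)\le E_t(u_t,u_s)\le\int_X(u_t-u_s)\MA_s(u_s)+O\big((t-s)^2\big).
\]
For almost every $t_0$, the derivative $e'(t_0)$ exists and $\dot u_{t_0}$ exists $\mu$-almost everywhere. Use the lower bound with $t=t_0$ and the upper bound with $s=t_0$. Dominated convergence gives $e'(t_0)=\int_X\dot u_{t_0}\MA_{t_0}(u_{t_0})+R_{t_0}(u_{t_0},0)$.
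\end{proof}

We also record three elementary facts for $F=F(t,x)$ satisfying \eqref{data}. First, if $e^{\dot\f+F}\le m$ and $\int_{X_T}m\le C$, then $e^{\alpha\dot\f/2}\le1+m+e^{-\alpha F}$. Hence
\begin{equation}\label{plus}
\int_{X_T}e^{\alpha\dot\f_+/2}\le C .
\end{equation}
Second, Young's inequality gives
\begin{equation}\label{young}
(1-1/p)\,m\log m\le m(\log m-F)+e^{pF}/p .
\end{equation}
Third, $xy\le y\log(1+Ry)+e^x/R$ for $x,y\ge0$ and $R\ge1$. Together with Jensen's inequality, this yields:
\begin{itemize}
\item[(U)] If $m\log m\in L^1(X_T)$ and $\psi$ satisfies (a) and \eqref{plus}, then the products of $m$ with the positive parts of the forward and backward difference quotients of $\psi$ are uniformly integrable on $X_T$.
\end{itemize}

\section{Temporal H\"older continuity}\label{S3}

\subsection{A maximum principle for Sobolev paths}

Let $I=[t_1,t_2)\subset[0,T)$ and $0<\e\le1$. Let $\f$ and $\psi$ be bounded Borel functions on $I\times X$ such that $\f_t$ is $\omega_t$-psh and $\psi_t$ is $(\omega_t-\e\theta)$-psh. Assume that $\MA_t(\f_t)=m_t\mu$ for almost every $t$. Put
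\[
h=(\f-\psi)/\e ,
\]
and extend $h$ by $h_{t_1}$ to $t<t_1$.

Call a measurable function $b$ with $0\le b\le\e^{-n}m$ a \emph{contact bound} if, for almost every $t$,
\begin{equation}\label{contact}
\one_{\{w=h_t\}}\theta_w^n\le b_t\mu\qquad\text{for all bounded $\theta$-psh }w\le h_t .
\end{equation}
The function $b=\e^{-n}m$ is always a contact bound. Indeed, $\psi_t+\e w\le\f_t$ and $\MA_t(\psi_t+\e w)\ge\e^n\theta_w^n$, so (P2) applies.

\begin{lemma}\label{ABP}
Assume that $t\mapsto h_t$ belongs to $W^{1,1}(I;L^1(\mu))\cap C(I;L^1(\mu))$, and that $(D_\tau h)_-m$ is uniformly integrable on $I\times X$ along every sequence $\tau\downarrow0$. Let $b$ be a contact bound, let $q>1$ and $s\le\inf_Xh_{t_1}$, and set
\[
N=|I|^{1-1/q}\,\big\|\dot h_-\,b\,\one_{\{h<s\}}\big\|_{L^q(I\times X)} .
\]
Then $h\ge s-C(1+N^2)$ on $I\times X$, where $C$ depends only on $q$, $\theta$ and $\mu$.
\end{lemma}

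\begin{proof}
\textbf{Step 1.} \emph{An energy inequality.} Let $s'\le s$, and let $v\le s'$ be a bounded $\theta$-psh function with $\theta_v^n\ge f\mu$. We claim that, for every $t\in I$,
\begin{equation}\label{ABP1}
\int_X(v-h_t)_+f\,d\mu\le\int_{(I\times X)\cap\{h<s'\}}\dot h_-\,b .
\end{equation}
This is clear for $t=t_1$. Otherwise take $\tau>0$ small and $\xi\in(0,1)$. Put $r_j=t_1+(j-1+\xi)\tau$, and let $J$ be the last index with $r_J\le t$. For almost every $\xi$, \eqref{contact} holds at $r_1,\dots,r_J$. Define
\[
w_0=v,\qquad w_j=P\big(\min(w_{j-1},h_{r_j})\big).
\]
By (P4) and (P7), $w_j\le w_{j-1}$ and $w_j\le h_{r_j}$ everywhere. Also $w_0\le h_{r_0}$, because $r_0<t_1$.

The measure $\theta_{w_j}^n$ is carried by $\{w_j=w_{j-1}\}\cup\{w_j=h_{r_j}<w_{j-1}\}$. On the second set we have $h_{r_j}<s'$ and $w_{j-1}-w_j\le h_{r_{j-1}}-h_{r_j}$. Thus \eqref{concave} and \eqref{contact} give
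\[
E_\theta(w_{j-1},w_j)\le\int_X(w_{j-1}-w_j)\theta_{w_j}^n\le\tau\int_{\{h_{r_j}<s'\}}(D_\tau h_{r_j})_-\,b_{r_j}\,d\mu .
\]
The left sides add up to
\[
E_\theta(v,w_J)\ge\int_X(v-w_J)\theta_v^n\ge\int_X(v-h_{r_J})_+f\,d\mu .
\]
After integration in $\xi$, the sum of the right sides is at most $\int_{\{h<s'\}}(D_\tau h)_-b$. Now let $\tau\to0$. The bounded functions $h_{r_J}$ tend to $h_t$ in $L^1(\mu)$, uniformly in $\xi$, and Vitali's theorem applies on the right. This proves \eqref{ABP1}.

\smallskip
\textbf{Step 2.} \emph{Iteration.} Enlarging $N$, we may assume $N\ge1$. Put
\[
\beta=\tfrac12(1-1/q),\qquad y(s')=\sup_{t\in I}\mu(\{h_t<s'\})^\beta\le1 .
\]
By H\"older's inequality, the right side of \eqref{ABP1} is at most $Ny(s')^2$.

Let $C_1$ be the constant in (P5) for the exponent $1/(1-\beta)$. Given $0<r\le1$, $\ell>0$ and $t\in I$, let $U=\{h_t<s'-C_1r-\ell\}$. If $\mu(U)>0$, take $u$ from (P5) for the density $\mu(U)^{\beta-1}\one_U$. Apply \eqref{ABP1} to $v=s'+ru$. Since $\theta_v^n\ge r^n\theta_u^n$, and $v-h_t>\ell$ on $U$, we obtain
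\begin{equation}\label{ABP2}
\ell r^n\,y(s'-C_1r-\ell)\le Ny(s')^2\qquad(s'\le s).
\end{equation}
The choice $s'=s$, $r=1$, $\ell=2N^2$ gives $y(s_0)\le1/(2N)$ for $s_0=s-C_1-2N^2$. Next put $s_{j+1}=s_j-(C_1+1)2^{-j/(n+1)}$. Using \eqref{ABP2} with $r=\ell=2^{-j/(n+1)}$, we find inductively that $y(s_j)\le2^{-j}/(2N)$. Hence $h_t\ge\lim_js_j$ almost everywhere for each $t$. By (P7), this holds everywhere.
\end{proof}

\subsection{Estimates for regular solutions}

From here to the end of Section \ref{S4}, $F=F(t,x)$ is bounded and $\f$ is a regular solution. The constants do not depend on $\sup|F|$ unless we say so. On compact subintervals of $(0,T)$, the uniform integrability in Lemma \ref{ABP} is automatic for Lipschitz paths.

\begin{lemma}\label{bound}
We have $M:=\|\f\|_\infty\le C$.
\end{lemma}

\begin{proof}
Jensen's inequality gives $\int_X(\dot\f_t+F_t)\,d\mu\le\log\int_X\omega_t^n$. Since $\int_{X_T}F_-\le\Lambda/\alpha$, integration in time and (P7) give $\f\le C$.

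For the lower bound, choose $t_1>0$ so small that $\f_t\ge\inf\f_0-1$ for $t\le t_1$. Apply Lemma \ref{ABP} on $[t_1,t_2)$, for any $t_2<T$, with $\psi=0$, $\e=1$, $q=p$ and $b=m$. Here $\dot\f_-m=\dot\f_-e^{\dot\f}e^F\le e^F$, so $N\le C$.
\end{proof}

Fix the exponents
\[
q=\frac{p+1}2,\qquad\frac1{q_*}=\frac1q-\frac1p,\qquad\gamma_0=\frac{1-1/q}{n+1},\qquad\kappa=\frac{\alpha}{4q_*},
\]
and choose $\delta_0>0$ such that $A\delta\le\delta^{\gamma_0}\le\frac12$ for $\delta\le\delta_0$.

\begin{lemma}\label{barrier}
Let $I=[t_1,t_1+\delta]\subset(0,T)$, where $\delta\le\delta_0$, and put $\e=\delta^{\gamma_0}$. Let $\psi_t$ be bounded and $(\omega_t-\e\theta)$-psh, and Lipschitz in $t\in I$ uniformly in $x$. If $\psi_{t_1}\le\f_{t_1}$, then on $I\times X$,
\[
\psi\le\f+C(1+N^2)\,\e,\qquad N=\big\|e^{F+\dot\psi}\one_{\{\f<\psi\}}\big\|_{L^q(I\times X)} .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{ABP} with $s=0$ and $b=\e^{-n}m=\e^{-n}e^{F+\dot\psi+\e\dot h}$. Then $\dot h_-b\le\e^{-n-1}e^{F+\dot\psi}$, and $\delta^{1-1/q}=\e^{n+1}$.
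\end{proof}

\begin{prop}\label{regholder}
Fix $0<\gamma<\gamma_0$ with $2^\gamma(1-\kappa)\le1$. Then \eqref{holderest} holds. Moreover,
\begin{equation}\label{oneside}
\f_t\ge\f_s-C(t-s)^{\gamma_0}\qquad(0\le s<t<T).
\end{equation}
\end{prop}

\begin{proof}
Let $0<t_1<t_1+2\delta<T$, $\delta\le\delta_0$ and $\e=\delta^{\gamma_0}$. On $[t_1,t_1+\delta]$ define
\[
\psi_t=(1-2\e)\big[(1-\kappa)\f_{t_1}+\kappa\f_{2t-t_1}\big]-2M\e .
\]
Then $\psi_{t_1}\le\f_{t_1}$. The function $\psi_t$ is $(\omega_t-\e\theta)$-psh, because
\[
(1-2\e)\omega_{2t-t_1}\le(1-2\e)e^{\e}\omega_t\le(1-\e)\omega_t\le\omega_t-\e\theta .
\]
Also $\dot\psi_t\le2\kappa(\dot\f_{2t-t_1})_+$, and $2\kappa q_*=\alpha/2$. By \eqref{plus} and H\"older's inequality, $\|e^{F+\dot\psi}\|_{L^q}\le C$. Lemma \ref{barrier} now gives
\begin{equation}\label{three}
\f_{t_1+\delta}\ge(1-\kappa)\f_{t_1}+\kappa\f_{t_1+2\delta}-C\delta^{\gamma_0}.
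\end{equation}
For $\delta>\delta_0$ this follows from Lemma \ref{bound}.

The same argument with $\kappa$ replaced by $0$ needs only $t_1+\delta<T$. It proves \eqref{oneside} for $s>0$, and the case $s=0$ follows by letting $s\downarrow0$.

Fix $t$ and put $d(\delta)=\sup_X(\f_t-\f_{t-\delta})$. For $2\delta<t$, inequality \eqref{three} with $t_1=t-2\delta$ yields
\[
d(\delta)\le(1-\kappa)\,d(2\delta)+C\delta^{\gamma_0}.
\]
Given $\delta<t$, let $j\ge0$ be the largest integer with $2^j\delta<t$. Iterating $j$ times gives
\[
d(\delta)\le2M\,2^{-j\gamma}+C\delta^\gamma\sum_{i<j}(2^i\delta)^{\gamma_0-\gamma}\le C(\delta/t)^\gamma .
\]
For $\delta=t$ the same bound follows from Lemma \ref{bound}.
\end{proof}

\section{Higher integrability of the time derivative}\label{S4}

The positive part of $\dot\f$ is controlled by \eqref{plus}. To control the negative part, we estimate the sets on which the density $m$ is small.

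\subsection{Elliptic reconstruction at a given level}

Fix $0<a\le2^{-n}$. For $0<t<T$, let $\mathcal S_t$ be the family of bounded $\omega_t$-psh functions $u\le\f_t$ with $\MA_t(u)\ge a\mu$. Put $v_t=\sup\mathcal S_t$.

\begin{lemma}\label{reconstruction}
The functions $v_t$ have the following properties.
\begin{itemize}
\item[(i)] $v_t\in\mathcal S_t$, and $0\le\f_t-v_t\le Ca^{1/n}$.
\item[(ii)] $\MA_t(v_t)=a\mu$ on $\{v_t<\f_t\}$. For almost every $t$, we have $\MA_t(v_t)=\tilde m_t\mu$ with $a\le\tilde m_t\le\max(a,m_t)$.
\item[(iii)] $v$ is locally Lipschitz in $t\in(0,T)$, uniformly in $x$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $(1-a^{1/n})\f_t+a^{1/n}(\rho-M)$ belongs to $\mathcal S_t$, which gives the bound in (i). By (P2), $\mathcal S_t$ is stable under maxima. Choquet's lemma and the continuity of the Monge--Amp\`ere operator along increasing sequences show that the upper regularization of $v_t$ lies in $\mathcal S_t$. It therefore equals $v_t$.

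Let $x\in\Amp(\theta)$ satisfy $v_t(x)<\f_t(x)$. The function $v_t$ is upper semicontinuous, and $\f_t$ is continuous near $x$. So, for a small ball $B$ about $x$, the function $\tilde v$ of (P6) belongs to $\mathcal S_t$. Hence $\tilde v=v_t$, and $\MA_t(v_t)=a\mu$ in $B$. The complement of $\Amp(\theta)$ is pluripolar, so the first assertion of (ii) follows. On $\{v_t=\f_t\}$, (P2) gives $\MA_t(v_t)\le m_t\mu$. This proves the second.

For (iii), take $s<t$ in a compact subinterval of $(0,T)$, with $\eta=A(t-s)\le\frac12$. Let $C'$ denote constants that may depend on $\f$ and on this interval. We have $v_s-C'(t-s)\in\mathcal S_t$, so $v_t\ge v_s-C'(t-s)$.

Conversely, $\omega_s\ge(1-2\eta)\omega_t+\eta\theta$. Thus $u=(1-2\eta)v_t+\eta\rho$ is $\omega_s$-psh, and (P3) gives
\[
\MA_s(u)\ge\big((1-2\eta)a^{1/n}+\eta\big)^n\mu\ge a\mu .
\]
Hence $u-C'(t-s)\in\mathcal S_s$, and $v_s\ge v_t-C'(t-s)$.
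\end{proof}

\subsection{The tail estimate}

For $K\ge1$, put
\[
\mathcal T(K)=\int_{X_T}\Big((F_--K)_++e^{F-K}\one_{\{F>K\}}\Big).
\]
By \eqref{data}, $\mathcal T(K)\le Ce^{-\alpha K}$. If $|F|\le K$, then $\mathcal T(K)=0$.

\begin{lemma}\label{level}
For $0<a\le2^{-n}$ and $K\ge1$,
\[
\int_{X_T}\Big(1-\frac ma\Big)_+\Big(\log\frac am-2K\Big)\le Ca^{1/n}+\mathcal T(K).
\]
\end{lemma}

\begin{proof}
Define the locally Lipschitz function
\[
\Psi(t)=E_t(v_t,\f_t)+a\int_X(\f_t-v_t)\,d\mu .
\]
By \eqref{concave} and Lemma \ref{reconstruction}(ii), we have $-a\int_X(\f_t-v_t)\,d\mu\le E_t(v_t,\f_t)\le0$. Therefore
\begin{equation}\label{Psi}
0\le\Psi\le Ca^{1+1/n}.
\end{equation}
Since $v\le\f$, Lemma \ref{chain} gives, for almost every $t$,
\[
\Psi'\le\int_X\dot\f\,(\tilde m-m)\,d\mu+\int_X(\dot v-\dot\f)(\tilde m-a)\,d\mu .
\]
The last integral vanishes. Indeed, $\tilde m=a$ off the contact set $\{v=\f\}$. On that set the nonnegative function $\f-v$ attains its minimum, so its time derivative is zero wherever it exists.

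The measures $\tilde m\mu$ and $m\mu$ have equal mass, and $\dot\f=\log m-F$. Hence
\[
\Psi'\le\int_X\Big(\log\frac ma-F\Big)(\tilde m-m)\,d\mu .
\]
On $\{m<a\}$ we have $\tilde m=a$, and the integrand is at most
\[
-(a-m)\Big(\log\frac am-K\Big)+a(F_--K)_+ .
\]
On $\{m\ge a\}$ we have $0\le m-\tilde m\le m$, and the integrand is at most
\[
K(m-\tilde m)+m\Big(F-K-\log\frac ma\Big)_+\le K(m-\tilde m)+a\,e^{F-K}\one_{\{F>K\}} ,
\]
where we used $xe^{-x}\le1$. Equality of the masses also gives
\[
\int_{\{m\ge a\}}(m-\tilde m)\,d\mu=\int_X(a-m)_+\,d\mu .
\]
Add these estimates, divide by $a$, and integrate over a compact subinterval of $(0,T)$, using \eqref{Psi}. The integrand in the statement is at least $-2K$, so Fatou's lemma extends the result to $(0,T)$.
\end{proof}

\begin{prop}\label{tail}
We have $\int_{X_T}\exp(c|\dot\f|^{1/2})\le C$. If the constants are allowed to depend on $\sup|F|$, then $\int_{X_T}e^{c|\dot\f|}\le C$.
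\end{prop}

\begin{proof}
Let $\nu(\lambda)$ be the $d\mu\,dt$-measure of $\{m<e^{-\lambda}\}$. Apply Lemma \ref{level} with $a=e^{-\lambda}$, where $\lambda\ge n$. The integrand is at least $4K$ on $\{m<e^{-\lambda-10K}\}$. It is at least $-2K$ on $\{m<a\}$, and it vanishes elsewhere. Thus
\begin{equation}\label{recursion}
\nu(\lambda+10K)\le\tfrac12\nu(\lambda)+Ce^{-\lambda/n}+\mathcal T(K).
\end{equation}
Starting from the level $\lambda$, apply \eqref{recursion} $\lfloor\lambda/(10K)\rfloor$ times. This gives
\[
\nu(2\lambda)\le C\,2^{-\lambda/(10K)}+Ce^{-\lambda/n}+2\mathcal T(K).
\]
The choice $K=\sqrt\lambda$ yields $\nu(2\lambda)\le Ce^{-c\sqrt\lambda}$. The choice $K=1+\sup|F|$ yields $\nu(2\lambda)\le Ce^{-c\lambda}$, with constants depending on $\sup|F|$. Since $\dot\f_-\le(\log m)_-+F_+$, both assertions follow from these bounds, \eqref{data} and \eqref{plus}.
\end{proof}

\subsection{An averaged energy inequality}

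The next lemma will identify the limit of $e^{\dot\f}$, in the manner of the energy method for doubly nonlinear equations \cite{CV}. For $0<\tau<T$, put
\[
\chi_\tau(r)=\tau^{-1}\big|(r-\tau,r)\cap(0,T-\tau)\big| .
\]
Then $0\le\chi_\tau\le1$, and $\chi_\tau\to1$ on $(0,T)$ as $\tau\to0$.

\begin{lemma}\label{energy}
We have $\int_{X_T}m|\log m|\le C$, and
\begin{equation}\label{avg}
(n+1)\int_{X_T}\chi_\tau\,m(\log m-F)\le\int_\tau^T\!\!\int_XD_\tau\f_t\,(m_t+nm_{t-\tau})\,d\mu\,dt+C\tau^\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<s<t<T$ and $\eta=\sup_{s\le r\le t}\|\f_r-\f_s\|_\infty$. Apply Lemma \ref{chain} to $\f$ and the constant path $\f_s$. We obtain
\begin{equation}\label{en1}
\int_s^t\!\!\int_Xm(\log m-F)\,d\mu\,dr\le E_t(\f_t,\f_s)+C(t-s)\eta .
\end{equation}
The right side is bounded, so \eqref{young} gives the first assertion.

Now let $t=s+\tau$. By \eqref{concave}, and since $\MA_t(\f_s)-\MA_s(\f_s)$ has mass at most $C\tau$,
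\[
(n+1)E_t(\f_t,\f_s)\le\int_X(\f_t-\f_s)(m_t+nm_s)\,d\mu+C\tau\eta
\]
for almost every $s$. Proposition \ref{regholder} gives $\eta\le C(\tau/s)^\gamma$. Insert these bounds in \eqref{en1}, divide by $\tau$, and integrate over $0<s<T-\tau$.
\end{proof}

\section{Uniqueness and existence}\label{S5}

\subsection{The proof of Theorem \ref{comparison}}

Write $\MA_t(\f_t)=m_t\mu$ and $\MA_t(\psi_t)=m'_t\mu$. Fix $0<\e<1$. We apply Lemma \ref{ABP} on $[0,T)$ to the pair $\f$ and $(1-\e)\psi$, so that
\[
h=\frac{\f-(1-\e)\psi}\e,\qquad h_0\ge\inf_X\f_0 .
\]

By (c) and \eqref{young}, $m\log m\in L^1(X_T)$. Moreover,
\[
\e(D_\tau h)_-m\le|D_\tau\f|\,m+(D_\tau\psi)_+m .
\]
The first term on the right converges in $L^1(X_T)$, by (c). The second is uniformly integrable, by \eqref{plus} for $\psi$ and (U). Thus the hypotheses of Lemma \ref{ABP} on $h$ hold.

We next find a better contact bound. Fix $t$ at which both equations hold, and let $w\le h_t$ be bounded and $\theta$-psh. Since $\e^{-n}m$ is a contact bound, we can write $\one_{\{w=h_t\}}\theta_w^n=k\mu$. The function $u=\e w+(1-\e)\psi_t$ lies below $\f_t$, with equality on $\{w=h_t\}$. By (P3) and the arithmetic--geometric mean inequality,
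\[
\MA_t(u)\ge\big(\e k^{1/n}+(1-\e)(m'_t)^{1/n}\big)^n\mu\ge k^\e(m'_t)^{1-\e}\mu .
\]
It follows from (P2) that
\[
k^\e\le\frac{m_t}{(m'_t)^{1-\e}}=e^{\e\dot h+F-(1-\e)F'}\le e^{\e(\dot h+F)} .
\]
Hence $b=\min(\e^{-n}m,e^{\dot h+F})$ is a contact bound, and $\dot h_-b\le e^F$.

Lemma \ref{ABP} with $q=p$ gives $h\ge-C$, with $C$ independent of $\e$. In other words, $\f\ge(1-\e)\psi-C\e$. Letting $\e\to0$ finishes the proof. \qed

\subsection{The proof of Theorems \ref{main} and \ref{holder}}

In Steps 1--3, $F$ is independent of $z$. Truncation and smoothing give smooth functions $F^k\to F$ almost everywhere, for which the integrals in \eqref{data} are uniformly bounded. In particular, $F^k\to F$ and $e^{F^k}\to e^F$ in $L^1(X_T)$. If $F$ is bounded, we arrange that $\sup|F^k|\le\sup|F|$.

Let $\f^k$ be the regular solutions from Theorem \ref{GLZ}, with densities $m^k$. The estimates of Sections \ref{S3} and \ref{S4} hold uniformly in $k$. Let $M$ now be a common bound for $|\f^k|$.

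\smallskip
\textbf{Step 1.} \emph{Uniform convergence.} By (P7), we may pass to a subsequence for which $\f^k_s$ converges in $L^1(\mu)$ at every rational $s$. Fix $t\in(0,T)$ and a rational $t_1\in(0,t)$ with $\delta=t-t_1\le\delta_0$. Put $\e=\delta^{\gamma_0}$, and let $C_0$ be the constant in \eqref{oneside}. For $t_1\le r\le t$, define
\[
\psi_r=(1-\e)\f^l_{t_1}-\frac{2M}\delta(t-r)-(C_0+M+1)\e .
\]
This function is $(\omega_r-\e\theta)$-psh, and $\psi_{t_1}\le\f^k_{t_1}$. By \eqref{oneside},
\[
\{\f^k_r<\psi_r\}\subset\{\f^k_{t_1}<\f^l_{t_1}-\e\}.
\]
The measure of the last set tends to zero as $k,l\to\infty$. Since $\dot\psi=2M/\delta$ is fixed and $e^{F^k}$ is bounded in $L^p$, with $p>q$, the number $N$ in Lemma \ref{barrier} tends to zero as well. For large $k,l$, that lemma and Proposition \ref{regholder} give
\[
\f^k_t\ge\f^l_{t_1}-C\e\ge\f^l_t-C(\delta/t)^\gamma\qquad\text{on }X.
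\]
As $\delta$ can be taken arbitrarily small, $(\f^k_t)$ is uniformly Cauchy on $X$.

By equicontinuity in time, $\f^k$ converges uniformly on compact subsets of $(0,T)\times X$. The limit $\f$, with initial value $\f_0$, is bounded by $M$ and has $\omega_t$-psh slices. It satisfies \eqref{holderest} and is continuous on $(0,T)\times\Amp(\theta)$.

\smallskip
\textbf{Step 2.} \emph{Weak limits.} By Proposition \ref{tail}, $\dot\f^k$ is bounded in $L^2(X_T)$. Hence $\f$ satisfies (a), and $\dot\f^k\rightharpoonup\dot\f$ in $L^2(X_T)$. The bounds of Proposition \ref{tail} pass to the limit, because $\max(e,\exp(c|x|^{1/2}))$ and $e^{c|x|}$ are convex functions of $x$.

By Lemma \ref{energy}, along a subsequence $m^k\rightharpoonup m$ weakly in $L^1(X_T)$, and $m\log m\in L^1(X_T)$. Uniform convergence gives $\MA_t(\f^k_t)\to\MA_t(\f_t)$ weakly for each $t>0$. Thus $\MA_t(\f_t)=m_t\mu$ for almost every $t$. The constraint $e^{\dot\f^k+F^k}\le m^k$ is closed and convex in $(\dot\f^k+F^k,m^k)$, so
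\begin{equation}\label{sub}
e^{\dot\f+F}\le m\qquad\text{almost everywhere.}
\end{equation}
In particular $m>0$ almost everywhere, and \eqref{plus} holds for $\f$.

For fixed $\tau$, inequality \eqref{avg} also passes to the limit. On its right side, $D_\tau\f^k$ converges boundedly and pointwise, while $m^k$ converges weakly in $L^1$. Its left side is lower semicontinuous, because $e^{F^k}\to e^F$ in $L^1$ and the function $(m,f)\mapsto m\log(m/f)-m+f$ is nonnegative and jointly convex.

\smallskip
\textbf{Step 3.} \emph{The equation and condition \textup{(c)}.} By Young's inequality and \eqref{data}, $m(\log m-F)$ is integrable. Let $H$ be its integral over $X_T$, and put
\[
H^-_\tau=\int_\tau^T\!\!\int_XD_\tau\f_t\,m_t\,d\mu\,dt,\qquad
H^+_\tau=\int_0^{T-\tau}\!\!\!\int_XD_\tau\f_{t+\tau}\,m_t\,d\mu\,dt .
\]
Inequality \eqref{avg} gives
\begin{equation}\label{lower}
\liminf_{\tau\to0}\,(H^-_\tau+nH^+_\tau)\ge(n+1)H .
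\end{equation}
Both difference quotients converge to $\dot\f$ in measure. By (U), their positive parts converge in $L^1(m\,d\mu\,dt)$. Applying Fatou's lemma to the negative parts, and then \eqref{sub}, we get
\begin{equation}\label{upper}
\limsup_{\tau\to0}H^\pm_\tau\le\int_{X_T}\dot\f\,m\le H .
\end{equation}
Together, \eqref{lower} and \eqref{upper} force
\[
\int_{X_T}\dot\f\,m=H\qquad\text{and}\qquad H^-_\tau\to H .
\]
The first identity says that the nonnegative function $m(\log m-F-\dot\f)$ has integral zero. This proves (b), and also $\dot\f\,m\in L^1(X_T)$.

The second shows that the integral of $(D_\tau\f)_-m$ over $(\tau,T)\times X$ tends to $\int_{X_T}\dot\f_-m$. By \eqref{holderest}, its integral over $(0,\tau)\times X$ is at most $C\tau^\gamma$. By Scheff\'e's lemma, the negative parts therefore converge in $L^1(m\,d\mu\,dt)$ too. This proves (c).

Uniqueness follows from Theorem \ref{comparison}. Both theorems are thus proved when $F$ is independent of $z$.

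\smallskip
\textbf{Step 4.} \emph{Dependence on $z$.} Equip the bounded Borel functions on $[0,T)\times X$ with the complete norm $\|u\|_*=\sup e^{-2Lt}|u(t,x)|$. For such a function $u$, the datum $F^u(t,x)=F(t,x,u(t,x))$ satisfies \eqref{data}. Let $S(u)$ be the corresponding strong solution.

Given $u$ and $u'$, put $k(t)=Le^{2Lt}\|u-u'\|_*$. The function $S(u')-\int_0^tk$ satisfies (a) and (b) for the datum $F^{u'}+k$, and $F^{u'}+k\ge F^u$. Theorem \ref{comparison} gives
\[
S(u')-S(u)\le\int_0^tk\le\tfrac12e^{2Lt}\|u-u'\|_* .
\]
By symmetry, $S$ is a contraction with constant $\frac12$. Its fixed points are exactly the strong solutions of \eqref{flow}. Hence there is exactly one, and it satisfies $\|\f\|_*\le2\|S(0)\|_*\le C$. The remaining assertions follow from Steps 1--3 applied to $F^\f$. \qed

\begin{remark}
Steps 1--3 also apply to a constant sequence. So every regular solution with bounded $F$ is a strong solution. For smooth $F(t,x)$, Theorem \ref{main} therefore returns the solution of \cite{GLZ}.
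\end{remark}

\section{A counterexample to time Lipschitz regularity}\label{S6}

\begin{proof}[Proof of Proposition \ref{example}]
Take $X=\mathbb C^n/(2\pi\mathbb Z)^{2n}$ and let $x=\operatorname{Re}z_1$. Normalize the flat form $\omega$ so that $(\omega+dd^cu)^n=(1+u_{xx})\,\omega^n$ for functions of $x$ alone. Put $d=1-\cos x$, and for $B>0$ and $0\le s\le1$ define
\[
G_B(x,s)=\int_0^s\log\big(d+B\sqrt r\big)\,dr .
\]

\textbf{Step 1.} \emph{Second derivatives of $G_B$.} For $\sigma>0$,
\[
\partial_x^2\log(d+\sigma)=\frac{\sigma(1-d)-d}{(d+\sigma)^2},
\]
and the absolute value of this quantity is at most $1/\sigma$. Hence $G_B$ is $C^2$ in $x$, and
\begin{equation}\label{ex1}
|\partial_x^2G_B|\le2\sqrt s/B .
\end{equation}
The quotient $\sigma(\sigma-d)/(d+\sigma)^2$ is at least $\frac12$ for $\sigma\ge5d$, and at least $-1$ for all $\sigma>0$. The substitution $\sigma=8\sqrt r$ therefore gives
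\begin{equation}\label{ex2}
\partial_x^2G_8=\frac1{32}\int_0^{8\sqrt s}\frac{\sigma(\sigma-d)-d\sigma^2}{(d+\sigma)^2}\,d\sigma
\ge\frac1{32}\Big(4\sqrt s-\frac{15}2d-8d\Big)\ge\frac{\sqrt s}8-\frac d2 .
\end{equation}

\textbf{Step 2.} \emph{The solution.} For $0\le t<2$, write $s=|t-1|$ and set
\[
\f(t,x)=\cos x+G_8(x,s)-2G_{64}\big(x,(1-t)_+\big).
\]
By \eqref{ex1} and \eqref{ex2}, the density $m=1+\f_{xx}$ satisfies
\[
\tfrac1{16}\big(d+\sqrt s\big)\le m\le d+\sqrt s .
\]
In particular, $\f_0$ is $C^2$ and strictly $\omega$-psh. Furthermore,
\[
\dot\f=\begin{cases}2\log(d+64\sqrt s)-\log(d+8\sqrt s),&t<1,\\ \log(d+8\sqrt s),&t>1,\end{cases}
\]
so $\dot\f=\log(d+\sqrt s)+O(1)$. Thus $F=\log m-\dot\f$ is bounded, and $\f$ satisfies (a) and (b). Since $m$ is bounded, (c) holds as well. So $\f$ is the strong solution for these data.

\smallskip
\textbf{Step 3.} \emph{Failure of the Lipschitz bound.} As $s\downarrow0$,
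\[
\f(1+s,0)-\f(1,0)=\int_0^s\log(8\sqrt r)\,dr\sim\tfrac12s\log s .
\]
Finally, near $(t,x)=(1,0)$ the function $e^{3|\dot\f|}$ is comparable to $(x^2+\sqrt s)^{-3}$, which is not integrable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} P. B\'enilan and M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BEGZ} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010), 199--262.

\bibitem{Cao} H.-D. Cao, \emph{Deformation of K\"ahler metrics to K\"ahler--Einstein metrics on compact K\"ahler manifolds}, Invent. Math. 81 (1985), 359--372.

\bibitem{CC} X. Chen and J. Cheng, \emph{The $L^\infty$ estimates for parabolic complex Monge--Amp\`ere and Hessian equations}, arXiv:2201.13339.

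\bibitem{CV} P. Colli and A. Visintin, \emph{On a class of doubly nonlinear evolution equations}, Comm. Partial Differential Equations 15 (1990), 737--756.

\bibitem{Dang} Q.-T. Dang, \emph{Pluripotential Chern--Ricci flows}, arXiv:2201.01150.

\bibitem{DDL} T. Darvas, E. Di Nezza and C. H. Lu, \emph{Relative pluripotential theory on compact K\"ahler manifolds}, arXiv:2303.11584.

\bibitem{Dinew} S. Dinew, \emph{An inequality for mixed Monge--Amp\`ere measures}, Math. Z. 262 (2009), 1--15.

\bibitem{EGZ09} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Singular K\"ahler--Einstein metrics}, J. Amer. Math. Soc. 22 (2009), 607--639.

\bibitem{EGZ16} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Weak solutions to degenerate complex Monge--Amp\`ere flows II}, Adv. Math. 293 (2016), 37--80.

\bibitem{GL} V. Guedj and C. H. Lu, \emph{Quasi-plurisubharmonic envelopes 1: uniform estimates on K\"ahler manifolds}, arXiv:2106.04273.

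\bibitem{GLZ} V. Guedj, C. H. Lu and A. Zeriahi, \emph{Pluripotential K\"ahler--Ricci flows}, Geom. Topol. 24 (2020), 1225--1296.

\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{Degenerate Complex Monge--Amp\`ere Equations}, EMS Tracts in Mathematics 26, 2017.

\bibitem{Kang} B. Kang, \emph{Weak solutions to the complex Monge--Amp\`ere flows on compact K\"ahler manifolds: general measures on the right-hand side}, arXiv:2603.11882.

\bibitem{K98} S. Ko\l odziej, \emph{The complex Monge--Amp\`ere equation}, Acta Math. 180 (1998), 69--117.

\bibitem{Kry} N. V. Krylov, \emph{Sequences of convex functions and estimates of the maximum of the solution of a parabolic equation}, Siberian Math. J. 17 (1976), 226--236.

\bibitem{LZ} Y. Li and Z. Zhao, \emph{Higher integrability for parabolic $p$-Laplace equations with gradient-dependent sources}, arXiv preprint, November 2026.

\bibitem{Liu} J. Liu, \emph{Complex Alexandrov--Bakelman--Pucci estimate and its applications}, arXiv:2410.04395.

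\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$}, arXiv:2608.18068.

\bibitem{ST} J. Song and G. Tian, \emph{The K\"ahler--Ricci flow through singularities}, Invent. Math. 207 (2017), 519--595.

\bibitem{Tso} K. Tso, \emph{On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations}, Comm. Partial Differential Equations 10 (1985), 543--553.

\bibitem{Zhao} Q. Zhao, \emph{The $L^\infty$ estimate for parabolic complex Monge--Amp\`ere equations}, arXiv:2306.16730.

\end{thebibliography}

\end{document}
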